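# Exotic Stein fillings of planar contact manifolds and links of rational singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d\ge2$ we give a rational surface singularity whose contact link has infinitely many Stein fillings that are pairwise homeomorphic and pairwise non-diffeomorphic. The fillings have fundamental group $\mathbb Z/d$ and are homeomorphic to a Milnor fibre. The links are planar. We also show that every nontrivial finite group is the fundamental group of infinitely many exotic Stein fillings of a single planar contact 3-manifold.

## 1. Introduction

A contact 3-manifold is *planar* if it is supported by an open book of genus zero. Examples include tight lens spaces and links of rational surface singularities with reduced fundamental cycle. Stein fillings of a planar contact manifold are negative definite [Et] and realize only finitely many homology groups [BV].

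Call a family of manifolds *exotic* if its members are pairwise homeomorphic and pairwise non-diffeomorphic. We answer two questions.

1. Can a planar contact 3-manifold have an infinite exotic family of Stein fillings?
2. Can the contact link of a rational surface singularity have infinitely many Stein fillings?

### Previous results

Infinite exotic families of Stein fillings were first constructed by Akhmedov, Etnyre, Mark and Smith [AEMS]. Yasui [Ya] lowered the support genus to one.

In genus zero, Lisi and Wendl [LW] conjectured that there are only finitely many minimal fillings; this is Problem 4.105 of the K3 list. Baykur [Ba] disproved the conjecture in July 2026, and Ozbagci [Oz1, Oz2] then found planar examples with infinitely many rational homology ball fillings. All these fillings are distinguished by their fundamental groups, so the families are not exotic.

Links of quotient singularities have finitely many Stein fillings [Li, BO]. Akhmedov and Ozbagci [AkO] found infinite exotic families for certain non-rational singularities. For rational singularities, Plamenevskaya and Starkston [PS] found, for each $N$, a link with at least $N$ non-homeomorphic fillings that do not come from Milnor fibres. Baykur, Némethi and Plamenevskaya [BNP] proved that the link of a sandwiched singularity has only finitely many Milnor fibres. To my knowledge, both questions above were open.

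### New results

For $d\ge 2$ let $\Gamma_d$ be the following star-shaped graph of rational curves. The central vertex has weight $-(3d+1)$. There are $3d+1$ legs, all consisting of $(-2)$-vertices:

- one leg of length $1$;
- $2d$ legs of length $2d-1$;
- $d$ legs of length $2d$.

Every weight is at most minus the valence, so $\Gamma_d$ is the resolution graph of a rational singularity with reduced fundamental cycle. Let $(Y_d,\xi_d)$ be its link with the canonical contact structure. It is planar.

**Theorem A.** *For every $d\ge2$, the link $(Y_d,\xi_d)$ has infinitely many pairwise homeomorphic, pairwise non-diffeomorphic Stein fillings. They have $\pi_1=\mathbb Z/d$ and $b_2=2d^2-2d+6$. They are homeomorphic to a Milnor fibre of a singularity with graph $\Gamma_d$.*

By [BNP, Theorem 1.2], all but finitely many of these fillings are not diffeomorphic to any Milnor fibre of a singularity with this link.

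**Theorem B.** *For every nontrivial finite group $G$ there is a planar contact 3-manifold with infinitely many pairwise homeomorphic, pairwise non-diffeomorphic Stein fillings with fundamental group $G$.*

Thus finiteness of planar fillings fails even within one homeomorphism type. The proof needs a nontrivial cover, and the simply connected case is not settled here.

### Method

Our argument bears some resemblance to the work of Aceto, McCoy and Park [AMP] on non-simply connected fillings of lens spaces. They read the finite cyclic fundamental group off the attaching curves, deduce a divisibility statement from the handle data, and turn that divisibility into an inequality. They also use the fact that the universal cover is again a Stein filling.

We work with the handles of the universal cover. Our fillings $W_n$ all have fundamental group $\mathbb Z/d$. On $H_2(\widetilde W_n)$, a fixed combination of handle coefficients is nonzero and divisible by $n$. The adjunction inequality turns this into a lower bound, linear in $|n|$, for a smooth invariant.

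Other ingredients have precedents. Partial conjugation of factorizations appears in [OzS, Ya, Ba], and relations from line arrangements in [Hi, PS, Ba]. Genus arguments for Stein fillings appear in [AY, Ya]. Covers are used to distinguish closed definite manifolds in [LLP].

## 2. Tools

Let $S$ be a compact connected oriented surface with nonempty boundary, and let $(c_1,\dots,c_r)$ be a list of oriented simple closed curves in $S$. A boundary component appearing in a list stands for a parallel copy in the interior.

Let $X(S;c_1,\dots,c_r)$ be the Lefschetz fibration obtained from $S\times D^2$ by attaching 2-handles along the $c_j$, on consecutive pages of $S\times\partial D^2$, with framing one less than the page framing. Its boundary is the open book whose monodromy is the product, in the given order, of the right-handed Dehn twists $t_{c_j}$. We use the following standard facts about $X=X(S;c_1,\dots,c_r)$.

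**(L1)** We have $\pi_1X=\pi_1S/\langle\langle c_1,\dots,c_r\rangle\rangle$ and
$$H_2(X)=\Big\{(a_j)\in\mathbb Z^r:\ \sum a_j[c_j]=0\text{ in }H_1(S)\Big\}.$$

**(L2)** If every $[c_j]$ is nonzero, then $X$ is a Stein filling of the contact structure supported by its boundary open book [LP, AO, Pl].

**(L3)** A finite cover of $X$ is the Lefschetz fibration whose fibre is the induced cover of $S$ and whose list consists of all lifts of the $c_j$.

**(L4)** Applying one orientation-preserving diffeomorphism of $S$ to all the $c_j$ does not change $X$. Also, copies of the $c_j$ on distinct pages near the reference page of $\partial X$ bound disjoint properly embedded discs in $X$, the *thimbles*.

We need the following special case of Boyer's theorem [Bo, Theorem 0.7 and Proposition 0.8].

**Theorem 2.1 (Boyer).** *Let $P$ be a compact simply connected smooth spin 4-manifold with connected boundary. Let $f$ be an orientation-preserving diffeomorphism of $\partial P$ that acts trivially on $H_*(\partial P)$ and preserves the spin structure induced from $P$. Then $f$ extends to a homeomorphism of $P$.*

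In Boyer's terminology, $(f,\mathrm{id})$ is a morphism, and its obstruction vanishes because $P\cup_f-P$ has even intersection form.

For a compact oriented smooth 4-manifold $X$, let $\gamma(X)$ be the least $m\ge0$ such that $H_2(X)$ is generated by smoothly embedded closed connected oriented surfaces $F$ with
$$g(F)\ge1\qquad\text{and}\qquad 2g(F)-2+|F\cdot F|\le m.$$
This number is finite. It is invariant under all diffeomorphisms, including orientation-reversing ones.

**Lemma 2.2.** *Let $X=X(S;c_1,\dots,c_r)$. Let $\widehat S$ be obtained by capping some, but not all, boundary components of $S$ with discs. Suppose that each $c_j$ either bounds a disc in $\widehat S$, in which case we call it* exceptional, *or is nonzero in $H_1(\widehat S)$. If an embedded closed connected oriented surface $F\subset X$ of positive genus represents $(a_j)$, then*
$$\sum_{c_j\text{ exceptional}}|a_j|\ \le\ 2g(F)-2-F\cdot F .$$

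*Proof.* We have $X\subset\widehat X=X(\widehat S;c_1,\dots,c_r)$. In $\widehat X$, an exceptional curve is a $(-1)$-framed unknot bounding a disc disjoint from all other attaching circles. Hence $\widehat X=X'\#k\overline{\mathbb{CP}}{}^2$, where $X'$ is obtained by omitting the $k$ exceptional curves. The exceptional spheres satisfy $E_j\cdot F=\pm a_j$.

By (L2), $X'$ is Stein. It therefore embeds in a closed Kähler surface $Z$ with $b^+>1$ [LM]. The manifold $Z\#k\overline{\mathbb{CP}}{}^2$ has Seiberg–Witten simple type, and all classes $K_Z+\sum\pm E_j$ are basic [Ta, FS]. For such a manifold, the adjunction inequality holds for surfaces of positive genus and any self-intersection [MST, OSz]. It gives
$$\Big|\Big(K_Z+\sum\pm E_j\Big)\cdot F\Big|+F\cdot F\le 2g(F)-2 .$$
Choose the signs so that the first term equals $|K_Z\cdot F|+\sum|E_j\cdot F|$. ∎

## 3. The fillings

### 3.1 A relation from the Ceva arrangement

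Fix $d\ge2$ and put $\zeta=e^{2\pi i/d}$. The forms
$$q_A=x^d-y^d,\qquad q_B=y^d-z^d,\qquad q_C=x^d-z^d=q_A+q_B$$
define three sets $A,B,C$ of $d$ lines in $\mathbb{CP}^2$. This arrangement has $d^2+3$ multiple points:

- three points $p_A,p_B,p_C$, each lying on exactly the $d$ lines of the corresponding set;
- the $d^2$ triple points $[\zeta^i:\zeta^j:1]$, each lying on one line from each set.

Each line contains $d+1$ multiple points.

Choose a line at infinity that misses the multiple points. Choose affine coordinates $(u,w)$ in which no line is vertical and the multiple points have distinct nonzero $u$-coordinates. Each line $L$ is then a graph $w=\mu_Lu+\nu_L$, and the slopes $\mu_L$ are distinct. Let $M\subset\mathbb C^2$ be the complement of the lines.

Let $\Sigma\subset M$ be a large disc in $\{u=0\}$ with small discs around the $3d$ lines removed. Write $\delta_0$ for its outer boundary and $\delta_L$ for the boundary of the hole at $L$. Orient all simple closed curves in $\Sigma$ counterclockwise.

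Choose a distinguished system of paths in the $u$-plane from $0$ to the images of the multiple points. For each multiple point $p$, take a small circle in a nearby vertical line that encloses the lines through $p$, and transport it to $\Sigma$ along the chosen path. This gives a curve $c_p$ enclosing exactly the holes $\delta_L$ with $p\in L$. In $M$, the curve $c_p$ is freely homotopic to a small circle around $p$ in the vertical line through $p$.

Write $c_A,c_B,c_C$ for the curves of $p_A,p_B,p_C$. Let $\mathbf c$ be the list of all the $c_p$, in the order given by the paths.

**Lemma 3.1.** *In the mapping class group of $\Sigma$ relative to its boundary,*
$$\prod_{c\in\mathbf c}t_c=\Delta,\qquad\text{where}\quad\Delta=t_{\delta_0}\prod_Lt_{\delta_L}^{\,d}.$$

*Proof.* Collapse the holes to marked points. The left side becomes the braid monodromy around a large circle in the $u$-plane. The slopes are distinct, so this braid is the full twist $t_{\delta_0}$. The kernel of the collapsing homomorphism is generated by the central elements $t_{\delta_L}$. Thus the left side equals $t_{\delta_0}\prod t_{\delta_L}^{k_L}$ for some integers $k_L$. Capping all holes except $\delta_L$ gives $d+1=1+k_L$ in the mapping class group of the annulus. ∎

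### 3.2 An affine representation

Let $\mathrm{Aff}$ be the group of maps $t\mapsto\zeta^kt+b$ with $k\in\mathbb Z/d$ and $b\in\mathbb Z[\zeta]$. The function $f=q_A/q_C$ satisfies $1-f=q_B/q_C$, so it maps $M$ to $\mathbb C\setminus\{0,1\}$.

Let $m_0,m_1,m_\infty$ be standard meridians in $\pi_1(\mathbb C\setminus\{0,1\})$, with $m_0m_1m_\infty=1$. Define a homomorphism to $\mathrm{Aff}$ by
$$m_0\mapsto(t\mapsto\zeta t),\qquad m_1\mapsto\big(t\mapsto\zeta^{-1}(t+1)\big),\qquad m_\infty\mapsto(t\mapsto t-1).$$
The first two maps have order $d$. Composing with $(f|_\Sigma)_*$ gives $\rho:\pi_1\Sigma\to\mathrm{Aff}$. Let $\chi:\pi_1\Sigma\to\mathbb Z/d$ record the exponent $k$.

**Lemma 3.2.** *For any based representatives of the curves, the following hold.*

1. *$\chi(\delta_L)=1$ for $L\in A$, and $\chi(\delta_L)=-1$ for $L\in B$.*
2. *For $L\in C$, the map $\rho(\delta_L)$ is translation by a root of unity. The map $\rho(c_C)$ is translation by $d$ times a root of unity.*
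3. *$\rho(c_p)=1$ for every $p\ne p_C$.*

*Proof.* The map $f$ sends $\delta_L$ to a conjugate of $m_0$, $m_1$ or $m_\infty$ according as $L$ lies in $A$, $B$ or $C$. Restricting $f$ to the vertical lines through $p_A,p_B,p_C$ shows that it sends $c_A,c_B,c_C$ to conjugates of $m_0^d,m_1^d,m_\infty^d$.

Let $p$ be one of the $d^2$ triple points. On the vertical line through $p$, each of $q_A,q_B,q_C$ has a simple zero at $p$. So the restriction of $f$ extends over $p$ with a value in $\mathbb C\setminus\{0,1\}$. Hence $f(c_p)$ is null-homotopic. All three assertions follow. ∎

Let $\mathbf b$ be the list $(\delta_L)_{L\in C}$.

**Lemma 3.3.** *The homomorphism $\chi$ induces an isomorphism from $Q=\pi_1\Sigma/\langle\langle\mathbf b,\mathbf c\rangle\rangle$ to $\mathbb Z/d$.*

*Proof.* By Lemma 3.2, $\chi$ descends to a surjection $Q\to\mathbb Z/d$.

Killing $\mathbf b$ amounts to capping the $C$-holes. This gives the reference fibre $\Sigma_{AB}$ of the arrangement $A\cup B$. By the Zariski–van Kampen theorem, $\pi_1(\mathbb C^2\setminus(A\cup B))$ is the quotient of $\pi_1\Sigma_{AB}$ by the relations $t_{c_p}(x)=x$. Each such relation holds modulo $\langle\langle c_p\rangle\rangle$. So $Q$ is a quotient of $\pi_1(\mathbb C^2\setminus(A\cup B))$.

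The degree $d$ curves $A$ and $B$ meet in $d^2$ distinct points of $\mathbb C^2$. By the Oka–Sakamoto theorem [OkS], the natural map
$$\pi_1(\mathbb C^2\setminus(A\cup B))\to\pi_1(\mathbb C^2\setminus A)\times\pi_1(\mathbb C^2\setminus B)$$
is therefore an isomorphism. Hence the normal subgroups $Q_A,Q_B\subset Q$ generated by the meridians of $A$ and of $B$ commute with each other.

For each $L\in A$ and $L'\in B$, the relation at the point $L\cap L'$ makes $\delta_L$ conjugate to $\delta_{L'}^{-1}$. So $Q_A=Q_B=Q$, and $Q$ is abelian. All $\delta_L$ with $L\in A$ then represent the same generator of $Q$, and the relation $c_A=1$ says that its order divides $d$. ∎

### 3.3 Definition of $W_n$

Fix a $C$-hole $\delta_*$. Join $c_A$ to $\delta_*$ by an embedded arc whose interior misses $c_A\cup\partial\Sigma$. A regular neighbourhood $N$ of the union of $c_A$, the arc and $\delta_*$ is a pair of pants. One boundary component of $N$ is $\delta_*$, and another is parallel to $c_A$. Let $\beta\subset\operatorname{int}N$ be parallel to the third. It encloses exactly the $A$-holes and $\delta_*$.

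For $n\in\mathbb Z$ define
$$W_n=X\big(\Sigma;\ t_\beta^n(\mathbf c),\ \mathbf b,\ \mathbf c\big).$$

**Proposition 3.4.** *Each $W_n$ is a Stein filling of $(Y_d,\xi_d)$, with $\pi_1W_n=\mathbb Z/d$ and $b_2(W_n)=2d^2-2d+6$.*

*Proof.* Since $\Delta$ is central, the monodromy is, for every $n$,
$$t_{\delta_0}^2\prod_{L\in A\cup B}t_{\delta_L}^{2d}\prod_{L\in C}t_{\delta_L}^{2d+1}.\tag{1}$$

The canonical contact structure of a rational singularity with reduced fundamental cycle has the following supporting open book ([GM, PaS]; see also [PS, §4]). For each vertex $v$, take a sphere with $-v\cdot v-\operatorname{valence}(v)$ holes. Form connected sums along the edges. The monodromy is the product of one positive twist about each neck and each hole.

For $\Gamma_d$, the central sphere has no holes, and a leg of length $\ell$ contributes one boundary component with $\ell+1$ parallel twists. This is the open book (1). Every curve in our list encloses a hole, so (L2) applies.

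The twist $t_\beta$ acts trivially on $H_1(\Sigma)$, so $\chi$ kills $t_\beta^n(\mathbf c)$. Lemma 3.3 now gives $\pi_1W_n=\mathbb Z/d$. There are $2(d^2+3)+d$ curves and $b_1(\Sigma)=3d$, so (L1) gives $b_2$. ∎

## 4. The homeomorphism type

We prove a statement general enough for both theorems.

**Proposition 4.1.** *Let $S\supset\Sigma$ be a planar surface in which the $\delta_L$ remain boundary components. Let $\mathbf r$ be any list of curves in $S$. Then $X_n=X(S;t_\beta^n(\mathbf c),\mathbf b,\mathbf r)$ is homeomorphic to $X_0$ for every even $n$.*

*Proof.* Let $V=X(S;\mathbf c,\mathbf b)$. By Lemma 3.1, the monodromy of $\partial V$ has a representative $\varphi$ supported in a thin neighbourhood of $\partial\Sigma$. Then $\varphi$ preserves $N$. We may take $t_\beta$ to be supported in $\operatorname{int}N$, away from the support of $\varphi$. Applying $t_\beta$ on every page defines a diffeomorphism $\psi$ of $\partial V$.

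By (L4), $X_n\cong X(S;\mathbf c,\mathbf b,t_\beta^{-n}(\mathbf r))$. Thus $X_0$ is obtained from $V$ by attaching handles along a framed link, and $X_n$ is obtained by attaching them along the image of that link under $\psi^{-n}$. It suffices to extend $\psi^2$ to a homeomorphism of $V$.

*Step 1: a simply connected submanifold.* Let $R\subset\partial V$ be the union of the mapping torus of $\varphi|_N$ and the solid torus around the binding component $\delta_*$. This is a connected 3-manifold bounded by two tori, and its interior contains the support of $\psi$. The solid torus kills the circle direction of the mapping torus, so $\pi_1N\to\pi_1R$ is onto. Hence $\pi_1R$ is normally generated by $c_A$ and $\delta_*$.

Both curves are vanishing cycles of $V$, so they bound disjoint thimbles with boundary in $\operatorname{int}R$. Let $P\subset V$ be the union of a collar $R\times[0,1]$ and neighbourhoods of these two thimbles. Then $P\cap\partial V=R$. The manifold $P$ is $R\times[0,1]$ with two 2-handles attached along normal generators of $\pi_1R$, so it is simply connected.

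*Step 2: its homology.* The manifold $P$ has the homotopy type of a 2-complex and has Euler characteristic $2$. So $H_2(P)=\mathbb Z$ and $\partial P$ is connected.

A boundary torus of $R$ is nonzero in $H_2(R)$, and $H_2(R)\to H_2(P)$ is injective because $H_3(P,R)=0$. This torus has self-intersection zero. So the intersection form of $P$ vanishes. It follows that $P$ is spin and that $H_1(\partial P)\cong H_2(\partial P)\cong\mathbb Z$. In particular, $\partial P$ has exactly two spin structures.

*Step 3: the extension.* Extend $\psi|_R$ by the identity to a diffeomorphism $\Psi$ of $\partial P$. By Step 2, $\Psi^2$ acts trivially on homology and fixes both spin structures. By Theorem 2.1, it extends to a homeomorphism of $P$. This homeomorphism is the identity on $\partial P\setminus\operatorname{int}R$, so it extends by the identity over the rest of $V$. The result restricts to $\psi^2$ on $\partial V$. ∎

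## 5. The diffeomorphism type

**Proposition 5.1.** *The universal cover of $W_n$ satisfies $\gamma(\widetilde W_n)\ge|n|/d$.*

*Proof.* Let $\widetilde\Sigma\to\Sigma$ be the $d$-fold cyclic cover defined by $\chi$. Let $\widetilde{\mathbf b}$ and $\widetilde{\mathbf c}$ be the lists of all lifts of the curves in $\mathbf b$ and $\mathbf c$. By Lemma 3.3 and (L3), $X(\widetilde\Sigma;\widetilde{\mathbf b},\widetilde{\mathbf c})$ is simply connected. Therefore
$$\widetilde{\mathbf b}\text{ and }\widetilde{\mathbf c}\text{ together generate }H_1(\widetilde\Sigma).\tag{2}$$

*Step 1: a cohomology class.* On $\pi_1\widetilde\Sigma=\ker\chi$, the representation $\rho$ takes values in translations. It therefore defines a homomorphism
$$\eta:H_1(\widetilde\Sigma)\to\mathbb Z[\zeta].$$
Conjugation by $t\mapsto\zeta t+b$ multiplies translations by $\zeta$. So a generator $\tau$ of the deck group satisfies $\eta(\tau x)=\zeta\,\eta(x)$.

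For $\alpha\in\mathbb Z[\zeta]$, let $\|\alpha\|$ be the largest absolute value of a Galois conjugate of $\alpha$. This is a norm, and $\|\alpha\|\ge1$ for $\alpha\neq0$, because the product of the conjugates is a nonzero integer. Let $\mathcal E\subset\widetilde{\mathbf c}$ be the set of lifts of $c_C$. Lemma 3.2 gives
$$\|\eta(\delta)\|=1\ \ (\delta\in\widetilde{\mathbf b}),\qquad \|\eta(c)\|=d\ \ (c\in\mathcal E),\qquad \eta(c)=0\ \ (c\in\widetilde{\mathbf c}\setminus\mathcal E).\tag{3}$$

*Step 2: the effect of twisting.* The character $\chi$ vanishes on $c_A$ and $\delta_*$, so $N$ lifts to $d$ disjoint copies. Let $\beta_k=\tau^k\beta_0$, for $0\le k<d$, be the lifts of $\beta$. In its copy of $N$, the curve $\beta_0$ is homologous to the sum of a lift of $c_A$ and a lift of $\delta_*$. By (3), $\eta(\beta_0)\neq0$.

The twist $t_\beta$ lifts to $T=\prod_kt_{\beta_k}$. With the appropriate sign convention for the intersection pairing, the Picard–Lefschetz formula reads $T^nx=x+n\sum_k\langle x,\beta_k\rangle\beta_k$. Hence
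$$\eta(T^nx)=\eta(x)+n\lambda(x),\qquad\text{where}\quad\lambda(x)=\sum_k\langle x,\beta_k\rangle\,\eta(\beta_k).\tag{4}$$

We claim that $\lambda\ne0$. One side of $\beta$ contains the $A$-holes and the other contains the $B$-holes. So $\chi$ is surjective on each side, and each side has connected preimage in $\widetilde\Sigma$. There is therefore a closed curve $x$ that crosses $\beta_0$ once outward, crosses $\beta_1$ once inward, and misses the other $\beta_k$. It satisfies
$$\lambda(x)=\pm(1-\zeta)\,\eta(\beta_0)\ne0 .$$
The homomorphism $\lambda$ vanishes on boundary curves. By (2), there is thus some $c^*\in\widetilde{\mathbf c}$ with $\lambda(c^*)\neq0$.

*Step 3: divisibility.* By (L3),
$$\widetilde W_n=X\big(\widetilde\Sigma;\ T^n(\widetilde{\mathbf c}),\ \widetilde{\mathbf b},\ \widetilde{\mathbf c}\big).$$
By (L1), a class $v\in H_2(\widetilde W_n)$ is a collection of integers $a_c,a_\delta,a'_c$ with
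$$\sum_{c\in\widetilde{\mathbf c}}a_c\,T^n[c]+\sum_{\delta\in\widetilde{\mathbf b}}a_\delta[\delta]+\sum_{c\in\widetilde{\mathbf c}}a'_c[c]=0.\tag{5}$$
Define a homomorphism $\Lambda:H_2(\widetilde W_n)\to\mathbb Z[\zeta]$ by $\Lambda(v)=\sum_ca_c\lambda(c)$.

This homomorphism is nonzero. Indeed, set $a_{c^*}=1$ and all other $a_c=0$. By (2), we can choose the $a_\delta$ and $a'_c$ so that (5) holds. The resulting class has $\Lambda(v)=\lambda(c^*)\neq0$.

Now let $v$ be any class and apply $\eta$ to (5). By (3) and (4),
$$-n\,\Lambda(v)=\sum_{c\in\mathcal E}(a_c+a'_c)\,\eta(c)+\sum_{\delta\in\widetilde{\mathbf b}}a_\delta\,\eta(\delta).\tag{6}$$

*Step 4: the genus bound.* Let $\widehat S$ be obtained from $\widetilde\Sigma$ by capping all lifts of the $C$-holes. It is an unbranched cover of $\Sigma_{AB}$.

The curves $c_C$ and $t_\beta^n(c_C)$, and the curves in $\mathbf b$, enclose only $C$-holes. Their lifts therefore bound discs in $\widehat S$. Every other vanishing cycle of $W_n$ encloses an $A$-hole or a $B$-hole. It is then nonzero in $H_1(\Sigma_{AB})$, so its lifts are nonzero in $H_1(\widehat S)$. Thus Lemma 2.2 applies to $\widetilde W_n$, and the exceptional coefficients are exactly those on the right side of (6).

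Since $\Lambda\ne0$, any collection of connected surfaces of positive genus that generates $H_2(\widetilde W_n)$ contains a surface $F$ with $\Lambda([F])\ne0$. For this surface, (3), (6) and Lemma 2.2 give
$$|n|\le\|n\Lambda([F])\|\le d\Big(\sum_{c\in\mathcal E}\big(|a_c|+|a'_c|\big)+\sum_{\delta\in\widetilde{\mathbf b}}|a_\delta|\Big)\le d\,\big(2g(F)-2-F\cdot F\big).$$
Hence $|n|\le d\,\gamma(\widetilde W_n)$. ∎

## 6. Proof of Theorem A

By Propositions 3.4 and 4.1, the manifolds $W_n$ with $n$ even are pairwise homeomorphic Stein fillings of $(Y_d,\xi_d)$ with the stated $\pi_1$ and $b_2$.

If $W_n$ is diffeomorphic to $W_m$, then their universal covers are diffeomorphic, and Proposition 5.1 gives $|n|\le d\,\gamma(\widetilde W_m)$. So each diffeomorphism type occurs for only finitely many $n$. The even $n$ therefore contain an infinite exotic family.

It remains to show that $W_0$ is a Milnor fibre. We use the theory of de Jong and van Straten [dJvS], in the form given in [PS, Theorems 1.3 and 1.4]:

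- A decorated plane curve germ with smooth branches and weights $l_i$ determines a rational singularity. Its resolution graph is found by blowing up $l_i$ times along the $i$th branch and keeping the exceptional curves that miss the strict transforms.
- A *picture deformation* deforms the branches so that they meet only in ordinary multiple points. The $i$th branch carries $l_i$ marked points, including all its intersection points.
- A picture deformation gives a smoothing. Its Milnor fibre is the planar Lefschetz fibration with one vanishing cycle for each marked point, obtained by transport as in §3.1.

Take the $3d$ branches $w=\mu_Lz^2$, with weight $2d+2$ for $L\in A\cup B$ and weight $2d+3$ for $L\in C$. Two blow-ups separate the branches. The first exceptional curve becomes the leg of length one, and the second becomes the central curve, of square $-1-3d$. A branch of weight $l$ contributes a leg of $l-3$ curves of square $-2$. So the graph is $\Gamma_d$.

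Deform the branches to
$$w=\mu_Lz^2+s^2\nu_L.$$
For $s\ne0$, after rescaling $w$, this is the pullback of our line arrangement under $u=z^2/s^2$. Each multiple point has two preimages, both ordinary multiple points, and they tend to the origin as $s\to0$. Mark these points. Also mark one further point, tending to the origin, on each branch with $L\in C$. This is a picture deformation.

The distinguished paths based at $u=0$ lift to two consecutive copies based at $z=0$. So the vanishing cycles are two copies of $\mathbf c$, together with the boundary-parallel curves $\mathbf b$, whose position in the list is immaterial. The Milnor fibre is therefore $W_0$. ∎

## 7. Proof of Theorem B

Choose $h_0\in G$ of order $d\ge2$, and take $\Sigma,\mathbf b,\mathbf c,\beta$ as above for this $d$.

**A planar presentation of $G$.** In a disc with holes, any product of standard generators with strictly increasing indices is represented by a simple closed curve. Let $\Sigma_G$ be a disc with $3|G|$ holes. Name its standard generators $x_h,y_h,z_h$ for $h\in G$, with all the $x$'s first, then the $y$'s, then the $z$'s. Let $\mathbf u$ be a list of simple closed curves representing
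$$x_1,\qquad y_1,\qquad x_hy_kz_l\quad(h,k,l\in G,\ hkl=1).$$
These relations give $y_h=x_h$ and $z_{h^{-1}}=x_h^{-1}$, and they then reduce to $x_hx_k=x_{hk}$. So $\pi_1\Sigma_G/\langle\langle\mathbf u\rangle\rangle=G$.

**The fillings.** Take a disc with three holes. Glue $\Sigma$ and $\Sigma_G$ into the first two holes along their outer boundaries, and call the third hole $\varepsilon$. The resulting planar surface $S$ has
$$\pi_1S=\pi_1\Sigma*\pi_1\Sigma_G*\langle\varepsilon\rangle.$$
Let $\alpha\in\pi_1\Sigma$ be a standard generator around an $A$-hole. Let $e$ be a simple closed curve representing $\alpha\,x_{h_0^{-1}}\,\varepsilon$. Define
$$W'_n=X\big(S;\ t_\beta^n(\mathbf c),\ \mathbf b,\ \mathbf c,\ \mathbf u,\ \varepsilon,\ e\big).$$

The monodromy is independent of $n$, since $t_\beta$ commutes with $\Delta$. Every curve encloses a hole. So the $W'_n$ are Stein fillings of one planar contact manifold. By Lemma 3.3,
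$$\pi_1W'_n=\big(\langle\alpha\mid\alpha^d\rangle*G\big)\big/\langle\langle\alpha h_0^{-1}\rangle\rangle=G.$$
By Proposition 4.1, the $W'_n$ with $n$ even are pairwise homeomorphic.

**The smooth invariant.** Let $\widetilde S$ be the fibre of the universal cover of $W'_n$. It does not depend on $n$. The map $\pi_1\Sigma\to G$ has kernel $\ker\chi$, so every component of the preimage of $\Sigma$ is a copy of $\widetilde\Sigma$. Fix one such component.

Retract $S$ onto the wedge of its standard generators, and lift this to a retraction of $\widetilde S$ onto a graph. Represent $\eta$ by a cochain on the edges of the chosen copy of $\widetilde\Sigma$, and extend it by zero to all other edges. The extended class vanishes on curves in the other copies of $\widetilde\Sigma$, on the lifts of $\mathbf u$, and on the lifts of $\varepsilon$.

Cap the lifts of the $C$-holes and of $\varepsilon$. As in Step 4 of Proposition 5.1, Lemma 2.2 applies to $\widetilde W'_n$. The exceptional curves are the lifts of $c_C$, $t_\beta^n(c_C)$, $\mathbf b$ and $\varepsilon$. Every other vanishing cycle of $W'_n$ encloses an uncapped hole.

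Each edge over $\varepsilon$ is traversed once by one lift of $\varepsilon$, once by one lift of $e$, and by no other lifted curve. This pairs the lifts of $e$ with the lifts of $\varepsilon$. In any class $v\in H_2(\widetilde W'_n)$, paired lifts have opposite coefficients.

Define $\Lambda(v)$ as in Step 3, using only the coefficients belonging to the chosen copy of $\widetilde\Sigma$. The class constructed there shows that $\Lambda\ne0$.

Apply $\eta$ to the cycle condition for $v$. We obtain (6), with the additional terms $\sum_{\tilde e}a_{\tilde e}\,\eta(\tilde e)$ on the right, summed over the lifts of $e$. The values $\eta(\tilde e)$ do not depend on $n$, and each $a_{\tilde e}$ is minus the exceptional coefficient paired with it. Put $K=\max\{d,\max_{\tilde e}\|\eta(\tilde e)\|\}$. The estimate in Step 4 now gives
$$\gamma(\widetilde W'_n)\ge|n|/K .$$
So each diffeomorphism type occurs for only finitely many $n$, and the even $n$ contain an infinite exotic family. ∎
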